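# A short proof of scattering for the quadratic NLS system in $\mathbb R^5$ without mass resonance or radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inui and Nishimura recently proved scattering below the ground state for the quadratic Schrödinger system in $\mathbb R^5$, for every mass ratio and without symmetry. Their proof uses concentration compactness and rigidity. We give a direct proof of the full theorem. It rests on one interaction Morawetz estimate, in which the weight is projected almost orthogonally to the *local* momentum of the solution. Apart from textbook inequalities, we quote only local well-posedness and the sharp Gagliardo–Nirenberg inequality.

## 1. Introduction

Let $\kappa>0$ and consider

$$
i\partial_tu+\Delta u=v\bar u,\qquad i\partial_tv+\kappa\Delta v=u^2,\qquad (t,x)\in\mathbb R\times\mathbb R^5. \tag{1}
$$

Write $U=(u,v)$, $F(U)=(v\bar u,u^2)$ and $S(t)=(e^{it\Delta},e^{i\kappa t\Delta})$. For $f=(f_1,f_2)\in H^1:=H^1(\mathbb R^5;\mathbb C^2)$, set

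$$
M(f)=\|f_1\|_2^2+\|f_2\|_2^2,\qquad L(f)=\|\nabla f_1\|_2^2+\tfrac\kappa2\|\nabla f_2\|_2^2,\qquad N(f)=\operatorname{Re}\int \bar f_2f_1^2\,dx,
$$

$$
E=L+N,\qquad K=L+\tfrac54N .
$$

A *ground state* is a nontrivial real $H^1$ solution $(\phi,\psi)$ of

$$
-\phi+\Delta\phi=\phi\psi,\qquad -2\psi+\kappa\Delta\psi=\phi^2
$$

with least action $\frac12(E+M)$. Fix one, and put $\Lambda=E(\phi,\psi)M(\phi,\psi)$.

**Theorem.** *Let $\kappa>0$, and let $U_0\in H^1$ satisfy*

$$
E(U_0)M(U_0)<\Lambda,\qquad K(U_0)\ge0 .
$$

*Then the solution of (1) with $U(0)=U_0$ is global, and there exist $U_\pm\in H^1$ such that $\|U(t)-S(t)U_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.*

### Previous results

The system is Galilean invariant only in the mass-resonant case $\kappa=\frac12$. That case is due to Hamano [4], and Meng and Xu [9] reproved it by the interaction Morawetz method of Dodson and Murphy [3]. Wang and Yang [14], and Noguera and Pastor [11] for more general systems, extended that method to $\kappa$ sufficiently close to $\frac12$. Hamano, Inui and Nishimura [5] treated all $\kappa$ for radial data.

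The full theorem is due to Inui and Nishimura [8], and theirs is the only proof I know. They take from [5] a minimal non-scattering solution whose orbit is precompact modulo translations. Its construction needs a linear profile decomposition, wave operators, a stability theorem and a Palais–Smale argument. They also take from [5] an asymptotic formula for the center of this solution. They then exclude the solution by a virial identity in the directions orthogonal to its conserved momentum. The related work [7] on the fourth-order NLS also uses a minimal solution.

### What is new

The contribution of this paper is the proof. It works directly with the given solution and uses none of the compactness machinery just listed. It also uses no Galilean boost and treats all $\kappa$ alike. The main step is the new decay estimate

$$
\frac1T\int_0^T\|U(t)\|_*^5\,dt\lesssim(\log T)^{-1/2}\quad\text{for large }T,\qquad \|f\|_*:=\sup_{Q}\|f\|_{L^2(Q)}, \tag{2}
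$$

where $Q$ ranges over the unit cubes of $\mathbb R^5$.

Here is the idea. Let $p$ be the momentum density, $P=\int p$, and $A$ a symmetric matrix. The virial $\int (x-y)\cdot Ap(x)\,dx$ has gradient $-AP$ with respect to its center $y$. If $AP$ is small, the motion of the center therefore does not matter. We localize to $|x-y|\le R$, let $P$ be the momentum in that window, and take

$$
A=\mathrm{Id}-\frac{P\otimes P}{\eta^2+|P|^2}.
$$

Then $|AP|\le\eta$. The local momentum is not conserved, so $A$ varies, but only at the rate $1/(\eta R)$. The resulting error carries a factor $|x-y|/R$, and it becomes small after a logarithmic average in $R$.

Several ideas are borrowed.

- Virial identities orthogonal to the conserved momentum are due to Pausader [12].
- The positivity of the transverse virial functional below the ground state, by anisotropic scaling, is due to Inui and Nishimura [8]. Section 3 gives a self-contained proof of a quantitative version.
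- Averaging the center against the mass density comes from Colliander, Keel, Staffilani, Takaoka and Tao [2].
- The logarithmic average and the overall plan follow Dodson and Murphy [3]. Section 5 is a short variant of the scattering criteria in [13] and [3].

Implicit constants may depend on $\kappa$, $U_0$ and one fixed cutoff function, but on no other parameter.

## 2. Standard facts

We quote the following three results.

**Local theory** [6]. For $U_0\in H^1$, system (1) has a unique maximal solution $U\in C(I;H^1)\cap L^{12/5}_{\rm loc}(I;W^{1,3})$. It conserves $M$ and $E$. If it is bounded in $H^1$, then $I=\mathbb R$.

**Linear estimates** [1, Chapter 2]. The dispersive estimates give

$$
\|S(t)f\|_3\lesssim|t|^{-5/6}\|f\|_{3/2},\qquad \|S(t)f\|_\infty\lesssim|t|^{-5/2}\|f\|_1 . \tag{3}
$$

If $Z(t)=S(t-t_0)f-i\int_{t_0}^tS(t-s)G(s)\,ds$, then on any time interval containing $t_0$ the Strichartz estimates give

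$$
\|Z\|_{L^\infty_tH^1}+\|Z\|_{L_t^{12/5}W^{1,3}}\lesssim\|f\|_{H^1}+\|G\|_{L_t^{12/7}W^{1,3/2}} . \tag{4}
$$

**Sharp Gagliardo–Nirenberg inequality** [10, Section 2]. One has $E(\phi,\psi)=M(\phi,\psi)>0$, and

$$
|N(f)|\le4\,\Lambda^{-1/4}M(f)^{1/4}\big(L(f)/5\big)^{5/4}\qquad(f\in H^1). \tag{5}
$$

The unknowns in [10] are $(u/\sqrt2,-v/2)$ in our notation. The complex-valued case of (5) follows from the real-valued one by taking moduli.

We also need the local conservation laws. Define

$$
\rho=|u|^2+|v|^2,\qquad q=|u|^2+\tfrac\kappa2|v|^2,
$$

$$
J=2\operatorname{Im}(\bar u\nabla u+\kappa\bar v\nabla v),\qquad p=\operatorname{Im}(\bar u\nabla u+\tfrac12\bar v\nabla v),
$$

$$
\sigma_{kl}[U]=\operatorname{Re}\big(2\,\partial_k\bar u\,\partial_lu+\kappa\,\partial_k\bar v\,\partial_lv\big)+\tfrac12\delta_{kl}\operatorname{Re}(\bar vu^2).
$$

These densities belong to $C(I;L^1)$. With repeated indices summed, they satisfy

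$$
\partial_t\rho+\operatorname{div}J=0,\qquad \partial_tp_l+\partial_k\sigma_{kl}[U]=\tfrac12\partial_l\Delta q \tag{6}
$$

in the sense of distributions. Indeed, a smooth solution of $i\partial_tf+\gamma\Delta f=g$ obeys

$$
\begin{aligned}
\partial_t|f|^2&=-2\gamma\operatorname{div}\operatorname{Im}(\bar f\nabla f)+2\operatorname{Im}(\bar fg),\\
\partial_t\operatorname{Im}(\bar f\partial_lf)&=-2\gamma\,\partial_k\operatorname{Re}(\partial_k\bar f\partial_lf)+\tfrac\gamma2\partial_l\Delta|f|^2+\operatorname{Re}(\bar g\,\partial_lf-\bar f\,\partial_lg).
\end{aligned}
$$

Apply this to spatial mollifications of $u$ and $v$. We may pass to the limit because $U\in L^{12/5}_{\rm loc}W^{1,3}$ and $F(U)\in L^{12/5}_{\rm loc}W^{1,3/2}$. The source terms add up to $0$ for $\rho$, and to $-\frac12\partial_l\operatorname{Re}(\bar vu^2)$ for $p_l$. This gives (6).

## 3. Coercivity

For $b\in\mathbb R^5$ with $|b|\le1$, put $L_b(f)=\|b\cdot\nabla f_1\|_2^2+\frac\kappa2\|b\cdot\nabla f_2\|_2^2$ and

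$$
K_b(f):=\frac12(\delta_{kl}-b_kb_l)\int\sigma_{kl}[f]\,dx=L(f)-L_b(f)+\frac{5-|b|^2}4N(f). \tag{7}
$$

Thus $K_0=K$, and $K_e=L-L_e+N=E-L_e$ for a unit vector $e$. For such $e$, set

$$
\theta_e(f)=\big(M(f)L_e(f)/\Lambda\big)^{1/4}.
$$

**Lemma 1.** *For every $f\in H^1$ and every unit vector $e$,*

$$
|N(f)|\le\theta_e(f)\,(L-L_e)(f),\qquad \|f\|_3^3\lesssim\theta_e(f)\,(L-L_e)(f).
$$

*Proof.* We may assume that $f\ne0$ and, after a rotation, that $e=e_1$. Both $L_e(f)$ and $(L-L_e)(f)$ are positive, since a nonzero $L^2$ function cannot be constant along a direction.

Let $g(x)=f(\lambda^4x_1,\lambda^{-1}x_2,\dots,\lambda^{-1}x_5)$. This change of variables preserves volume, so it preserves $M$, $N$ and the $L^3$ norm. Moreover,

$$
L(g)=\lambda^8L_e(f)+\lambda^{-2}(L-L_e)(f).
$$

Choose $\lambda>0$ so that the second term is four times the first. Then

$$
\big(L(g)/5\big)^5=L_e(f)\,\big((L-L_e)(f)/4\big)^4 .
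$$

Now apply to $g$ both (5) and the usual inequality $\|g\|_3^3\lesssim M(g)^{1/4}L(g)^{5/4}$. ∎

From now on $U$ is the solution in the Theorem. Fix a smooth $\chi:\mathbb R^5\to[0,1]$ that equals $1$ on $|z|\le\frac12$ and vanishes on $|z|\ge1$. Write

$$
\chi_R(z)=\chi(z/R),\qquad U_{R,y}(t,x)=\chi_R(x-y)\,U(t,x).
$$

**Lemma 2.** *The solution $U$ is global and bounded in $H^1$. There are $c>0$ and $R_0\ge5$ such that*

$$
K_b(U_{R,y}(t))\ge c\,\|U_{R,y}(t)\|_3^3 \tag{8}
$$

*for all $R\ge R_0$, $t\in\mathbb R$, $y\in\mathbb R^5$ and $|b|\le1$.*

*Proof.* Let $E_0=E(U_0)$. Since $E=\frac15L+\frac45K$ and $K(U_0)\ge0$, we have $L(U_0)\le5E_0$. Put $\theta_0=(M(U_0)E_0/\Lambda)^{1/4}<1$.

Suppose that $\theta_e(U(t))\le1$. Lemma 1 then gives $K_e(U(t))\ge0$, that is, $L_e(U(t))\le E_0$. Hence $\theta_e(U(t))\le\theta_0$. So the continuous function $(t,e)\mapsto\theta_e(U(t))$, defined on the connected set $I\times\mathbb S^4$, takes no value in $(\theta_0,1]$.

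Since $L=\sum_kL_{e_k}$, some coordinate vector satisfies $L_{e_k}(U_0)\le E_0$, and hence $\theta_{e_k}(U_0)\le\theta_0$. By connectedness, $\theta_e(U(t))\le\theta_0$ for all $t$ and $e$, and therefore $L_e(U(t))\le E_0$. In particular $L(U(t))\le5E_0$, so $U$ is bounded in $H^1$ and global.

Now let $f=U_{R,y}(t)$. Then $M(f)\le M(U_0)$ and $L_e(f)^{1/2}\le E_0^{1/2}+C/R$. If $R\ge R_0$ with $R_0$ large, it follows that $\theta_e(f)\le\frac{1+\theta_0}2$ for every unit vector $e$. By Lemma 1,

$$
K_e(f)\ge\tfrac{1-\theta_0}2\,(L-L_e)(f)\ge c\,\|f\|_3^3 .
$$

This is (8) for $|b|=1$. The general case follows because, by (7),

$$
K_0=\tfrac14\sum_{k=1}^5K_{e_k},\qquad K_{\beta e}=(1-\beta^2)K_0+\beta^2K_e\quad(0\le\beta\le1).\qquad∎
$$

## 4. The Morawetz estimate

**Proposition 3.** *For $T\ge3R_0$,*

$$
\frac1T\int_0^T\|U(t)\|_*^5\,dt\lesssim\big(\log(T/R_0)\big)^{-1/2}.
$$

*Proof.* **Step 1: the functional.** Fix $R\ge R_0$ and $0<\eta\le1$, and let $a_k(z)=z_k\chi_R(z)^2$. Define the local momentum and its first moments by

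$$
P(t,y)=\int\chi_R(x-y)^2\,p(t,x)\,dx,\qquad W_{kl}(t,y)=\int a_k(x-y)\,p_l(t,x)\,dx .
$$

Set

$$
b=\frac{P}{\sqrt{\eta^2+|P|^2}},\qquad A_{kl}=\delta_{kl}-b_kb_l,\qquad V=A_{kl}W_{kl},
$$

$$
\mathcal M(t)=\int\rho(t,y)\,V(t,y)\,dy .
$$

The matrix $A$ is a fixed smooth function of $P/\eta$, and that function is bounded with bounded gradient. Thus

$$
|A|\lesssim1,\qquad|\nabla_PA|\lesssim\frac1\eta,\qquad|AP|=\frac{\eta^2|P|}{\eta^2+|P|^2}\le\eta . \tag{9}
$$

In particular $|\mathcal M(t)|\lesssim R$.

By (6), the functions $P$, $W$ and $V$ are $C^1$ in $(t,y)$ and are bounded together with their first derivatives. Since $\rho,J\in C(\mathbb R;L^1)$, we may test the first equation of (6) against $V$. This gives

$$
\mathcal M'(t)=\int\big(\rho\,\partial_tV+J\cdot\nabla_yV\big)(t,y)\,dy. \tag{10}
$$

**Step 2: the derivatives of $V$.** Let $\mu=|U|^2+|\nabla U|^2+|U|^3$. All the densities in (6) are $O(\mu)$, and $\int\mu(t,x)\,dx\lesssim1$ by Lemma 2. We measure errors by

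$$
D_R(t,y)=\int\omega_R(x-y)\,\mu(t,x)\,dx,\qquad \omega_R(z)=\frac{1+|z|}R\,\mathbf 1_{\{|z|\le R\}} .
$$

Directly from the definitions,

$$
\frac{|a_k|}R+|\partial_ma_k-\delta_{km}\chi_R^2|+|\nabla\Delta a_k|+|\nabla\chi_R|+|\chi_R^2-\chi_R^3|\lesssim\omega_R . \tag{11}
$$

The first two bounds in (11) give

$$
|W|\lesssim R\,D_R,\qquad \partial_{y_m}W_{kl}=-\delta_{km}P_l+O(D_R). \tag{12}
$$

Next, with all weights evaluated at $x-y$, (6) and (11) give

$$
\begin{aligned}
\partial_tW_{kl}&=\int\Big(\partial_ma_k\,\sigma_{ml}[U]-\tfrac12(\partial_l\Delta a_k)\,q\Big)dx\\
&=\int\chi_R^2\,\sigma_{kl}[U]\,dx+O(D_R)=\int\sigma_{kl}[U_{R,y}]\,dx+O(D_R).
\end{aligned} \tag{13}
$$

The last equality uses the last two bounds in (11).

In the same way,

$$
\partial_tP_l=\int\Big(\partial_m(\chi_R^2)\,\sigma_{ml}[U]-\tfrac12\partial_l\Delta(\chi_R^2)\,q\Big)dx,\qquad \partial_{y_m}P_l=-\int\partial_m(\chi_R^2)\,p_l\,dx,
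$$

and both are $O(1/R)$. By (9) and (12), a derivative of $V$ that falls on $A$ therefore contributes at most

$$
|\nabla_{t,y}A|\,|W|\lesssim\frac1{\eta R}\cdot R\,D_R=\frac{D_R}\eta .
$$

Combining this with (7), (12) and (13), we obtain

$$
\partial_tV=2K_{b(t,y)}\big(U_{R,y}(t)\big)+O(D_R/\eta),\qquad \nabla_yV=-AP+O(D_R/\eta). \tag{14}
$$

**Step 3: averaging.** Insert (14) into (10), and use (8) and $|AP|\le\eta$. The result is

$$
\int\rho(t,y)\,\|U_{R,y}(t)\|_3^3\,dy\le \frac{\mathcal M'(t)}{2c}+C\eta+\frac C\eta\int\mu D_R\,dy .
$$

Let $Q$ be a unit cube and let $y\in Q$. Since $R/2\ge\sqrt5$, we have $U_{R,y}=U$ on $Q$, and hence $\|U_{R,y}\|_3\ge\|U\|_{L^2(Q)}$. So the left side is at least $\|U(t)\|_{L^2(Q)}^5$. Take the supremum over $Q$ and average in time. Since $|\mathcal M|\lesssim R$, we get

$$
\frac1T\int_0^T\|U(t)\|_*^5\,dt\lesssim\frac RT+\eta+\frac1{\eta T}\int_0^T\!\!\iint\omega_R(x-y)\,\mu(t,x)\mu(t,y)\,dx\,dy\,dt. \tag{15}
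$$

The left side does not depend on $R$. For every $z$,

$$
\int_1^\infty\omega_R(z)\,\frac{dR}R=\frac{1+|z|}{\max(1,|z|)}\le2 .
$$

Integrate (15) over $R\in[R_0,T]$ against $dR/R$, and divide by $\ell=\log(T/R_0)\ge1$. This gives

$$
\frac1T\int_0^T\|U(t)\|_*^5\,dt\lesssim\frac1\ell+\eta+\frac1{\eta\ell}.
$$

Choose $\eta=\ell^{-1/2}$. ∎

## 5. Proof of the Theorem

Global existence was proved in Lemma 2. The symmetry $U(t)\mapsto\overline{U(-t)}$ preserves (1) and the hypotheses, so it suffices to treat $t\to+\infty$.

**Step 1: the $L^3$ norm decays on average.** On a unit cube $Q$, the Hölder and Sobolev inequalities give

$$
\|f\|_{L^3(Q)}^3\le\|f\|_{L^2(Q)}^{1/2}\|f\|_{L^{10/3}(Q)}^{5/2}\lesssim\|f\|_*^{1/2}\|f\|_{H^1(Q)}^{5/2}.
$$

Summing over a tiling of $\mathbb R^5$ and using $\frac52\ge2$, we get

$$
\|f\|_3\lesssim\|f\|_*^{1/6}\|f\|_{H^1}^{5/6}. \tag{16}
$$

Thus $\|U(t)\|_3^{30}\lesssim\|U(t)\|_*^5$. By Proposition 3 and Hölder's inequality,

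$$
\frac1T\int_0^T\|U(t)\|_3\,dt\to0\qquad(T\to\infty). \tag{17}
$$

**Step 2: the free evolution from some late time is small.** The norm $\|\cdot\|_*$ is dominated by both $\|\cdot\|_3$ and $\|\cdot\|_\infty$. Since $|F(U)|\lesssim|U|^2$, (3) gives, for $\tau>0$,

$$
\|S(\tau)F(U(s))\|_*\lesssim\min\big\{\tau^{-5/6}\|U(s)\|_3^2,\ \tau^{-5/2}\big\}\lesssim \Gamma(\tau)\,\|U(s)\|_3, \tag{18}
$$

where $\Gamma(\tau)=\min\{\tau^{-5/6},\tau^{-5/3}\}$. For $\tau\le1$ we used $\|U(s)\|_3\lesssim1$. For $\tau\ge1$ we bounded the minimum by the geometric mean.

The function $\Gamma$ is decreasing and integrable on $(0,\infty)$. Let

$$
h(t)=\int_0^t\Gamma(t-s)\,\|U(s)\|_3\,ds .
$$

By Fubini's theorem, $\int_0^Th\le\|\Gamma\|_{L^1}\int_0^T\|U(s)\|_3\,ds$. So (17) implies $\liminf_{t\to\infty}h(t)=0$.

For $t\ge t_0>0$, consider

$$
Z(t):=S(t-t_0)U(t_0)-S(t)U_0=-i\int_0^{t_0}S(t-s)F(U(s))\,ds .
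$$

By the first expression and (4), $Z$ is bounded in $L_t^\infty H^1\cap L_t^{12/5}L^3$, uniformly in $t_0$. By the second expression, (18) and the monotonicity of $\Gamma$, we have $\|Z(t)\|_*\lesssim h(t_0)$. Hence (16) yields

$$
\int_{t_0}^\infty\|Z(t)\|_3^6\,dt\le\sup_{t\ge t_0}\|Z(t)\|_3^{18/5}\int_{t_0}^\infty\|Z(t)\|_3^{12/5}\,dt\lesssim h(t_0)^{3/5}.
$$

Also $S(t)U_0\in L^\infty_tL^3\cap L_t^{12/5}L^3\subset L^6_tL^3$, so its norm in $L^6([t_0,\infty);L^3)$ tends to $0$ as $t_0\to\infty$. Therefore, for every $\varepsilon>0$ there is a time $t_0$ with

$$
\|S(t-t_0)U(t_0)\|_{L^6([t_0,\infty);L^3)}\le\varepsilon . \tag{19}
$$

**Step 3: the small data argument.** By Duhamel's formula and (3),

$$
\|U(t)\|_3\le\|S(t-t_0)U(t_0)\|_3+C\int_{t_0}^t(t-s)^{-5/6}\|U(s)\|_3^2\,ds .
$$

By the Hardy–Littlewood–Sobolev inequality, convolution with $|t|^{-5/6}$ maps $L^3(\mathbb R)$ to $L^6(\mathbb R)$. With (19), this shows that $X(t_1)=\|U\|_{L^6([t_0,t_1];L^3)}$ satisfies $X\le\varepsilon+CX^2$. The function $X$ is continuous and vanishes at $t_0$. If $\varepsilon$ is small, it follows that $X(t_1)\le2\varepsilon$ for all $t_1\ge t_0$.

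On $[t_0,t_1]$, Hölder's inequality and (4) now give

$$
\|F(U)\|_{L_t^{12/7}W^{1,3/2}}\lesssim\|U\|_{L^6_tL^3}\|U\|_{L_t^{12/5}W^{1,3}}\lesssim\varepsilon\Big(1+\|F(U)\|_{L_t^{12/7}W^{1,3/2}}\Big).
$$

These norms are finite by the local theory. For small $\varepsilon$ we absorb the last term and let $t_1\to\infty$, obtaining $F(U)\in L^{12/7}([t_0,\infty);W^{1,3/2})$. By (4) again,

$$
\|S(-t_2)U(t_2)-S(-t_1)U(t_1)\|_{H^1}\lesssim\|F(U)\|_{L^{12/7}([t_1,t_2];W^{1,3/2})}\to0\qquad(t_2>t_1\to\infty).
$$

So $S(-t)U(t)$ converges in $H^1$ to some $U_+$. Since $S(t)$ is unitary on $H^1$, we conclude that $\|U(t)-S(t)U_+\|_{H^1}\to0$. ∎
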